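\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Can Inhomogeneities with Unbounded Gradients\\ Accelerate the Universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
They cannot, provided that matter is attractive and the metric is close to a FLRW metric over most of space. Ishibashi and Wald argued this for Newtonian perturbations. Green and Wald proved a version of it in a limit where the metric perturbation tends uniformly to zero with bounded first derivatives. We prove a local inequality that holds at finite amplitude, assumes no bound on derivatives of the perturbation, and allows potentials of order unity in small regions. It states that the background decelerates at least as fast as the mean active gravitational mass density requires, up to an error bounded by a power of the mean amplitude. This also strengthens the recent theorem that constant lower bounds on timelike Ricci curvature survive uniform limits. A lattice of relativistic stars saturates our inequality in the limit, and shows that the effective stress-energy tensor need not be traceless in this generality. For spatially closed universes we derive a second, fully explicit bound that involves only volume elements. It shows that a universe obeying the strong energy condition can imitate the $\Lambda$CDM expansion only if these deviate from their FLRW values by more than half a percent on average.
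\end{abstract}

\section{Introduction}

The accelerated expansion of the universe is inferred by fitting observations to a Friedmann-Lema\^itre-Robertson-Walker (FLRW) model. Since Einstein's equation is nonlinear and matter is strongly clumped, it has often been suggested that the acceleration is a back-reaction effect of the clumping. Ishibashi and Wald \cite{IW} argued against this. They observed that a Newtonianly perturbed FLRW metric seems to fit the universe everywhere except near compact objects, and that back-reaction is negligible for such a metric. Their argument assumes the form of the metric as well as inequalities among the derivatives of the potential, and it gives no error estimate. Interest in the question has been renewed by indications of evolving dark energy \cite{GF,MV}. Two lines of work have produced theorems that bear on it.

The first descends from the shortwave approximation \cite{Isaacson,Burnett}; see \cite{HL} for its development in vacuum. Green and Wald \cite{GW} consider a family of metrics that converges uniformly to a background. They assume that the first derivatives remain bounded, that products of first derivatives have smooth weak limits, and that matter obeys the weak energy condition. They prove that the limiting effective stress-energy tensor is traceless and has non-negative energy density, so that it cannot act as dark energy. This is a statement about a limit, and it excludes strong-field objects. The relevance of its hypotheses has been disputed \cite{Buchert15}, and it does not address the scale factors defined by spatial averaging \cite{Buchert00,OR}.

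The second line of work uses optimal transport. Building on \cite{CM}, Mondino, Ryborz and S\"amann \cite{MRS} proved that a constant lower bound on the timelike Ricci curvature passes to locally uniform limits of uniformly globally hyperbolic metrics. No control of derivatives is needed. However, this is again a statement about a limit with no strong fields. Moreover, a constant lower bound is set by the emptiest region. For matter concentrated in lumps, it says that the limit decelerates at least as fast as an {\it empty} universe. It leaves open the possibility that back-reaction cancels the entire attraction of the matter.

The purpose of this paper is to remove these restrictions. Theorem~\ref{thm:local} bounds the acceleration of the background in terms of the {\it mean} mass density. It is local, holds at finite amplitude, and admits objects such as neutron stars. Theorem~\ref{thm:closed} applies to spatially closed universes. It omits the mass density, but its constants are explicit, its error is of optimal order, and it applies directly to volume-averaged scale factors.

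Our method is to use spacelike hypersurfaces of prescribed mean curvature. They maximize a functional built from volumes, so their location is insensitive to derivatives of the metric, while their lapse equation detects the Ricci tensor. This strategy is borrowed from the Riemannian theory of scalar curvature under uniform limits, due to Gromov \cite{Gromov}; see Mazurowski and Yao \cite{MY1,MY2} for a proof by prescribed mean curvature surfaces and for quantitative results. The new step in Theorem~\ref{thm:local} is to sweep out a region by such hypersurfaces while holding their edge fixed. All of the matter in the region is then counted, and the one term that cannot be estimated has a favorable sign.

In the next section, we state our assumptions and the main theorem. Section 3 develops the properties of slices of prescribed expansion, and section 4 uses them to prove the theorem. In section 5, we derive the explicit bound for closed universes. An example is constructed in the appendix. We use signature $(-,+,+,+)$ and write $\kappa^2=8\pi G$.

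\section{The Nearly FLRW Metric}

Let $U=I\times\Omega$, where $I$ is an open time interval and $\Omega\subset\mathbb R^3$ is open. As background we take any smooth metric in synchronous form,
\begin{equation}
 \bar g=-dt^2+q_{ij}(t,x)\,dx^idx^j ,\qquad a\equiv(\det q)^{1/6},\qquad \bar\theta\equiv 3\dot a/a .
\end{equation}
For a FLRW background of any spatial curvature, $\dot a/a$ and $\ddot a/a$ have their usual meanings. No field equation is imposed on $\bar g$.

The physical metric $g$ is assumed to be a smooth Lorentzian metric satisfying, in the sense of quadratic forms,
\begin{equation}
 -e^{2\epsilon}dt^2+e^{-2\epsilon}q\;\le\; g\;\le\;-e^{-2\epsilon}dt^2+e^{2\epsilon}q ,
 \label{sandwich}
\end{equation}
where $\epsilon=\epsilon(x)$ is a measurable function with
\begin{equation}
 0\le\epsilon(x)\le m ,\qquad \int_\Omega\epsilon(x)\,d^3x\le\delta .
 \label{mean}
\end{equation}
Thus $\epsilon(x)$ bounds the perturbation along the comoving world line through $x$. Only $\delta$ will be required to be small; $m$ is arbitrary. The Newtonianly perturbed metric of \cite{IW}, with potential $\Psi$, satisfies eq.~(\ref{sandwich}) with $\epsilon\approx\sup_t|\Psi|$. Vector and tensor perturbations of any wavelength are also allowed. So are relativistic stars, if the comoving volume swept out by their strong-field regions is small.

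We describe the matter by the scalar
\begin{equation}
 r\equiv\inf\{R_{ab}n^an^b:\ g_{ab}n^an^b=-1\},
\end{equation}
where $R_{ab}$ is the Ricci tensor of $g$. For a perfect fluid with $\rho+P\ge0$, Einstein's equation gives
\begin{equation}
 r=\frac{\kappa^2}{2}(\rho+3P)-\Lambda .
\end{equation}
In general, $r\ge0$ is the strong energy condition. We shall need only that $r$ be bounded below. Let $dV$ and $d\bar V=a^3dt\,d^3x$ denote the volume elements of $g$ and $\bar g$.

\begin{theorem}\label{thm:local}
Fix $\bar g$, constants $m,\lambda\ge0$, and a smooth function $w\ge0$ with compact support in $U$. There are constants $C,\delta_0>0$, depending only on these data, with the following property. If $g$ satisfies eqs.~{\rm(\ref{sandwich})} and {\rm(\ref{mean})} with $0<\delta\le\delta_0$, and if $r\ge-\lambda$, then
\begin{equation}
 3\int w\,\frac{\ddot a}{a}\,d\bar V\;\le\;-\int w\,r\,dV+C\,\delta^{1/6}.
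 \label{main}
\end{equation}
\end{theorem}

For a fluid, eq.~(\ref{main}) says that
\begin{equation}
 3\Big\langle\frac{\ddot a}{a}\Big\rangle\le-\frac{\kappa^2}{2}\langle\rho+3P\rangle+\Lambda+O(\delta^{1/6}),
\end{equation}
where the brackets denote spacetime averages with the window $w$. Up to the error term, inhomogeneities therefore cannot replace the cosmological constant, and they cannot reduce the value that is needed. The error is independent of the density contrast, of the size of the lumps, and of all derivatives of $g$. No reverse inequality can hold, because short gravitational waves decelerate the background without contributing to $r$ \cite{Isaacson}.

Since the background is arbitrary, the theorem has a covariant consequence.

\begin{corollary}
Let smooth Lorentzian metrics $g_j$ on a four-manifold converge locally uniformly to a smooth Lorentzian metric $\bar g$, and suppose that $r[g_j]\ge-\lambda$. Then, for every continuous $w\ge0$ of compact support,
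\begin{equation}
 \limsup_{j\to\infty}\int w\,r[g_j]\,dV_j\le\int w\,r[\bar g]\,d\bar V .
 \label{usc}
\end{equation}
\end{corollary}

\begin{proof}
Given a point $p$ and a unit timelike vector $n^a$ at $p$, use Gaussian coordinates for $\bar g$ based on a hypersurface through $p$ with normal $n^a$ and vanishing extrinsic curvature at $p$. By the Raychaudhuri equation, $-3\ddot a/a=\bar R_{ab}n^an^b$ at $p$. By Theorem~\ref{thm:local}, the non-negative measures $(r[g_j]+\lambda)dV_j$ are locally bounded, and in each such chart every subsequential weak limit is at most $(\lambda-3\ddot a/a)d\bar V$. The limit therefore has a locally bounded density. At each Lebesgue point this density is at most $\lambda+\bar R_{ab}n^an^b$ for every $n^a$, and hence at most $\lambda+r[\bar g]$.
\end{proof}

Replacing $r[g_j]$ in eq.~(\ref{usc}) by a constant lower bound recovers the result of \cite{MRS} for smooth four-dimensional limits, with no assumption of global hyperbolicity. (Ref.~\cite{MRS} also treats limits that are merely continuous, which we do not.)

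One might hope that the tracelessness theorem of \cite{GW} also extends to our hypotheses. It does not. In the appendix we construct exact solutions, made of dust and static relativistic stars, with $\rho,P\ge0$, $m$ fixed and $\delta\to0$. The two integrals in eq.~(\ref{main}) balance exactly in the limit, so the coefficient of the mass density is optimal. Nevertheless, the effective stress-energy tensor has trace $-6\langle P\rangle\neq0$.

\section{Slices of Prescribed Expansion}

In this section $g$ need not be close to any background. We work in a cylinder $[t_-,t_+]\times B$, where $B$ is either a closed ball or a compact connected three-manifold without boundary. We assume that $g$ is smooth on a neighborhood of the cylinder, that the level sets $S_t$ of $t$ are spacelike, and that $\partial_t$ is timelike.

A {\it slice} will mean a graph $t=f(x)$ over $B$ that is smooth and spacelike up to its boundary, if it has one. We call this boundary its {\it edge}. We write $n^a$ for the future unit normal, $K_{ab}$ for the extrinsic curvature, $\theta=\nabla_an^a$ for the expansion, $dA$ for the induced volume element, and $A(\Sigma)$ for the total volume. The symbol $\int_\Sigma^{\Sigma'}$ denotes integration over the region between two slices, counted negatively where $\Sigma'$ is to the past of $\Sigma$.

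We use two published existence theorems. In both, $h$ is a smooth function on spacetime, and no energy condition is required.
\begin{itemize}
\item[(E1)] Let $B$ have no boundary. If $\theta\ge h$ on $S_{t_-}$ and $\theta\le h$ on $S_{t_+}$, then the cylinder contains a slice with $\theta=h$ (Gerhardt \cite{Gerhardt83}; Theorem 2.2 of \cite{Gerhardt00}).
\item[(E2)] Let $B$ be a ball. If the closure of the domain of dependence of $S_{t_0}$ is a compact subset of $(t_-,t_+)\times B$, then there is a slice with $\theta=h$ whose edge is $\partial S_{t_0}$ (Bartnik \cite{Bartnik}, section 4).
\end{itemize}
The estimates behind these theorems depend on derivatives of $g$. We use only the existence of the slices, and none of these estimates.

For $y$ in a slice $\Sigma$, let $\gamma_y(\tau)$ be the unit speed normal geodesic. Let $J(\tau,y)$ be the Jacobian of the normal exponential map, with $J(0,y)=1$. Before any focal point, $\Theta=\partial_\tau\ln J$ obeys the Raychaudhuri inequality
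\begin{equation}
 \partial_\tau\Theta\le-\tfrac13\Theta^2-r ,\qquad \Theta(0,y)=\theta(y).
 \label{ray}
\end{equation}
The following lemma is a version of the standard Lorentzian volume comparison argument \cite{TG,GS}.

\begin{lemma}\label{lem:geo}
Let $\Sigma$ and $\Sigma'$ be slices with the same edge. There is a measurable function $T$ on $\Sigma$, positive where $\Sigma'$ lies to the future of $\Sigma$, negative where it lies to the past, and zero where they meet, such that $J>0$ strictly between $0$ and $T$, and
\begin{equation}
 A(\Sigma')\le\int_\Sigma J(T(y),y)\,dA ,\qquad
 \int_\Sigma^{\Sigma'}\chi\,dV=\int_\Sigma\int_0^{T(y)}\chi\,J\,d\tau\,dA
 \label{geo}
\end{equation}
for every continuous function $\chi$.
\end{lemma}

\begin{proof}
Let the slices be the graphs of $f$ and $f'$, and consider a point $p$ with $f<t\le f'$. Both $t-f$ and $t-f'$ strictly decrease along past-directed causal curves. Such a curve from $p$ therefore stays between the slices, and away from the edge, until it meets $\Sigma$. The part of the causal past of $p$ with $t\ge f$ is compact, so $p$ is joined to $\Sigma$ by a normal geodesic of maximal length.

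For $y\in\Sigma$ with $f<f'$, let $T(y)$ be the first time at which $\gamma_y$ meets $\Sigma'$ or ceases to maximize the distance from $\Sigma$. On $0<\tau<T(y)$ the normal exponential map is injective and non-singular, and the endpoints $\gamma_y(T(y))$ fill zero four-volume. This gives the second formula on the region $f<t<f'$.

Every point of $\Sigma'$ with $f<f'$ is one of these endpoints. The geodesics cross $\Sigma'$ transversally. The map that they define from $\Sigma$ to $\Sigma'$ has Jacobian $J/\Gamma\le J$, where $\Gamma\ge1$ is the Lorentz factor of the geodesic relative to the normal of $\Sigma'$. The area formula gives the first inequality for this part of $\Sigma'$. The part with $f'<f$ is treated by time reversal. Where $f=f'$, the two volume elements agree almost everywhere.
\end{proof}

We call $h$ {\it admissible} if, at every point of the cylinder,
\begin{equation}
 n^a\nabla_ah+\tfrac13h^2+r>0\quad\hbox{for all future unit timelike }n^a .
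 \label{adm}
\end{equation}
The next lemma adapts familiar properties of maximal and constant mean curvature slices \cite{BF,Gerhardt83}.

\begin{lemma}\label{lem:lens}
Assume the hypothesis of {\rm(E2)}, and consider slices with edge $\partial S_{t_0}$.

{\rm(i)} If $h$ is admissible, there is exactly one slice $\Sigma$ with $\theta=h$. Every slice $\Sigma'$ satisfies
\begin{equation}
 \int_{\Sigma'}^{\Sigma}h\,dV\le A(\Sigma)-A(\Sigma') .
 \label{max}
\end{equation}

{\rm(ii)} Let $h_s$, $0\le s\le\mu$, be a smooth family of admissible functions with $k_s\equiv-\partial_sh_s>0$. Then the corresponding slices $\Sigma_s$ move to the future and foliate the region $L$ between $\Sigma_0$ and $\Sigma_\mu$. Moreover,
\begin{equation}
 \int_L\Big(r+\tfrac13h_s^2+n^a\nabla_ah_s\Big)dV\le\int_0^\mu ds\int_{\Sigma_s}k_s\,dA .
 \label{lens}
\end{equation}
On the left, $s$ and $n^a$ refer to the slice through the point of integration, and the gradient is taken at fixed $s$.
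\end{lemma}

\begin{proof}
(i) Let $\Sigma$ be any slice with $\theta=h$. Along a normal geodesic, eqs.~(\ref{ray}) and (\ref{adm}) give
\[
 \partial_\tau(h-\Theta)>-\tfrac13(h+\Theta)(h-\Theta),
\]
and $h-\Theta=0$ at $\tau=0$. Hence $h-\Theta$ has the sign of $\tau$. For either sign of $T$, it follows that
\[
 J(T)-1=\int_0^T\Theta J\,d\tau\le\int_0^ThJ\,d\tau ,
\]
with strict inequality if $T\ne0$. Integrating over $\Sigma$ and using Lemma~\ref{lem:geo}, we obtain eq.~(\ref{max}), with strict inequality unless $\Sigma'=\Sigma$. Two distinct solutions would give contradictory strict inequalities, so the solution provided by (E2) is unique.

(ii) Under a normal displacement with lapse $N$, the expansion changes at the rate $\Delta_\Sigma N-(K_{ab}K^{ab}+R_{ab}n^an^b)N$. The linearization of $\theta=h_s$ is therefore
\begin{equation}
 -\Delta_\Sigma N+QN=k_s ,\qquad Q\equiv K_{ab}K^{ab}+R_{ab}n^an^b+n^a\nabla_ah_s ,
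 \label{lapse}
\end{equation}
with $N=0$ on the edge. Since $K_{ab}K^{ab}\ge\theta^2/3$, we have $Q\ge r+\frac13h_s^2+n^a\nabla_ah_s>0$. The Dirichlet problem for $-\Delta_\Sigma+Q$ is thus invertible. The implicit function theorem in $C^{2,\alpha}$, together with the uniqueness in (i), shows that $\Sigma_s$ depends smoothly on $s$.

By the maximum principle, $N>0$ in the interior. The slices therefore foliate $L$, with $dV=N\,dA\,ds$. Also, the outward derivative of $N$ at the edge is non-positive, so $\int\Delta_\Sigma N\,dA\le0$. Integrating eq.~(\ref{lapse}) over $\Sigma_s$ and over $s$ gives eq.~(\ref{lens}).
\end{proof}

The term dropped in the last step is the flux of the gravitational field through the edge. Our hypotheses give no direct estimate of it, but we need only its sign. Little will be lost if this flux is small {\it in the background}, and we now choose $h_s$ so that it is.

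\section{Back-reaction at Finite Amplitude}

We now prove Theorem~\ref{thm:local}. Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\bar g,w,m,\lambda$. We set
\begin{equation}
 \mu=\delta^{1/6}
\end{equation}
and take $\mu$ sufficiently small. The symbols $D$, $|\cdot|$ and $\Delta_t$ denote the gradient, norm and Laplacian of $q(t,\cdot)$, except that $|x|$ is the coordinate radius.

By eq.~(\ref{sandwich}), the level sets of $t$ are spacelike, their lapse lies between $e^{-\epsilon}$ and $e^{\epsilon}$, and $\partial_t$ is timelike. Furthermore,
\begin{equation}
 e^{-4\epsilon}d\bar V\le dV\le e^{4\epsilon}d\bar V .
 \label{dV}
\end{equation}
A spacelike graph $t=f(x)$ has $|Df|<e^{2\epsilon}$ and
\begin{equation}
 e^{-3\epsilon}a^3\sqrt{1-e^{4\epsilon}|Df|^2}\;\le\;\frac{dA}{d^3x}\;\le\;e^{3\epsilon}a^3\sqrt{1-e^{-4\epsilon}|Df|^2},
 \label{dA}
\end{equation}
where the lower bound applies when $|Df|<e^{-2\epsilon}$.

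\paragraph{Choice of slices.}
By a partition of unity, we may assume that $w$ is supported in $\{|t-t_*|<T_0,\ |x|<R_0/2\}$. We work in the cylinder $\{|t-t_*|\le2T_0\}\times B\subset U$, where $B=\{|x|\le R_0\}$. We may take $R_0$ so small that two conditions hold. First, $\psi\equiv R_0^2-|x|^2$ satisfies $\Delta_t\psi\le-c$ in the cylinder. Second, (E2) applies to $S_{t_0}$ whenever $|t_0-t_*|\le T_0$. The latter can be arranged uniformly in $g$, since every curve of background speed less than $e^{-2m}$ is timelike, which confines the domain of dependence to $\{|t-t_0|\le CR_0\}\times B$.

Fix such a $t_0$. For $0\le s\le\mu$, define
\begin{equation}
 \varphi(x)=w(t_0,x)+\mu\psi(x),\qquad \bar f_s=t_0+s\varphi,\qquad
 X_s=\frac{\partial_t+sD\varphi}{\sqrt{1-s^2|D\varphi|^2}} .
\end{equation}
Thus $X_s$ is the background unit normal to the level sets of $t-s\varphi$. Its background divergence is
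\begin{equation}
 \bar\nabla\cdot X_s=\bar\theta+s\Delta_t\varphi+O(s^2),
 \label{divX}
\end{equation}
and this expansion may be differentiated in $s$, $t$ and $x$. We prescribe the expansion
\begin{equation}
 h_s=\bar\nabla\cdot X_s+\beta\,(t-\bar f_s),\qquad \beta=C_0/\mu ,
 \label{hs}
\end{equation}
where $C_0$ is a constant to be fixed. Then
\begin{equation}
 k_s=\beta\varphi-\Delta_t\varphi+O(\mu).
 \label{ks}
\end{equation}
For $|x|\le R_0/2$ we have $\beta\varphi\ge\frac34C_0R_0^2$, and we fix $C_0$ so large that $k_s>0$ there. For $|x|\ge R_0/2$ we have $\varphi=\mu\psi$, so $X_s$ depends on $s$ only through $s\mu$. There $k_s\ge-\mu\Delta_t\psi-Cs\mu^2>0$.

Next, $\partial_th_s=\beta+\partial_t\bar\theta+O(\mu)$, and $|Dh_s|\le C$ because $\beta s\le C_0$. A unit timelike vector of $g$ has length at least one in the metric on the left of eq.~(\ref{sandwich}). The reverse Cauchy-Schwarz inequality for that metric gives, for all future unit $n^a$,
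\begin{equation}
 n^a\nabla_ah_s\ge\sqrt{e^{-2\epsilon}(\partial_th_s)^2-e^{2\epsilon}|Dh_s|^2}
 \ge\beta+\partial_t\bar\theta-C(\mu+\beta\epsilon).
 \label{nh}
\end{equation}
The square root exceeds $\frac12e^{-m}\beta>\lambda$, so $h_s$ is admissible. Lemma~\ref{lem:lens} therefore applies. We write the resulting slices $\Sigma_s$ as $t=f_s(x)$.

\paragraph{Location of the slices.}
Let $u=f_s-\bar f_s$. The graph $\bar\Sigma$ of $\bar f_s$ has slope $O(\mu)$, so it is a slice of $g$, and it has the same edge as $\Sigma_s$. We apply eq.~(\ref{max}) with $\Sigma'=\bar\Sigma$. Write $\bar A$ for the background volume of $\bar\Sigma$, and put
\[
 p=e^{-2\epsilon}Df_s ,\qquad p_0=sD\varphi ,
\]
with $a$ and $q$ evaluated at $t=f_s(x)$. Then $|p|<1$ and $|p-Df_s|\le C\epsilon$. By eq.~(\ref{dA}),
\begin{equation}
 A(\Sigma_s)-A(\bar\Sigma)\le\int_Ba^3\sqrt{1-|p|^2}\,d^3x-\bar A+C\delta .
 \label{up}
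\end{equation}
On the other side of eq.~(\ref{max}), the second term of $h_s$ contributes at least $c\beta\int u^2d^3x$. In the first term we replace $dV$ by $d\bar V$, at a cost $C\delta$, and use Gauss' theorem in the background. This gives
\begin{equation}
 \int_{\bar\Sigma}^{\Sigma_s}h_s\,dV\ge c\beta\int_Bu^2d^3x
 +\int_Ba^3\frac{1-p\cdot p_0}{\sqrt{1-|p_0|^2}}\,d^3x-\bar A-C\delta .
 \label{down}
\end{equation}
The Hessian of the function $-\sqrt{1-|p|^2}$ is at least the identity, so Taylor's theorem about $p_0$ yields
\[
 \frac{1-p\cdot p_0}{\sqrt{1-|p_0|^2}}-\sqrt{1-|p|^2}\ge\tfrac12|p-p_0|^2 .
\]
Since $|Du|\le|p-p_0|+C\epsilon$ and $\epsilon^2\le m\epsilon$, eqs.~(\ref{max}), (\ref{up}) and (\ref{down}) imply
\begin{equation}
 \int_B\big(|Du|^2+\beta u^2\big)d^3x\le C\delta .
 \label{energy}
\end{equation}

An integral estimate is not enough, because the matter may occupy a very small volume. However, $u$ vanishes on $\partial B$, and its extension by zero has Lipschitz constant at most $C$. If $\eta=\sup|u|$, then $|u|\ge\eta/2$ on a ball of radius $c\eta$. By the Sobolev inequality,
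\[
 \eta^9\le C\int u^6d^3x\le C\Big(\int|Du|^2d^3x\Big)^3\le C\delta^3 .
\]
Together with eq.~(\ref{energy}), this shows that, for every $s$,
\begin{equation}
 \sup_B|f_s-\bar f_s|\le C\mu^2 ,\qquad
 \beta\int_B|f_s-\bar f_s|\,d^3x\le C\sqrt{\beta\delta}\le C\mu^2 .
 \label{location}
\end{equation}

\paragraph{The mass between the slices.}
Let $\bar L=\{t_0<t<t_0+\mu\varphi(x)\}$. Both sides of eq.~(\ref{lens}) contain the large term $\beta\int_{\bar L}d\bar V$, which will cancel.

On the right side, we use $k_s>0$ and $dA\le e^{3\epsilon}a^3(f_s,x)\,d^3x$. By eqs.~(\ref{ks}) and (\ref{location}),
\[
 \int_{\Sigma_s}k_s\,dA\le\beta\int_B\varphi\,a^3(\bar f_s,x)\,d^3x
 -\int_B(\Delta_{t_0}\varphi)\,a^3(t_0,x)\,d^3x+C(\mu+\beta\mu^2+\beta\delta).
\]
The second integral is the background flux. It is $O(\mu)$, because the compactly supported part $w(t_0,\cdot)$ of $\varphi$ does not contribute. Hence
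\begin{equation}
 \int_0^\mu ds\int_{\Sigma_s}k_s\,dA\le\beta\int_{\bar L}d\bar V+C\mu^2 .
 \label{right}
\end{equation}

On the left side, eqs.~(\ref{divX}), (\ref{hs}) and (\ref{location}) give $h_s=\bar\theta+O(\mu)$ on $\Sigma_s$. Since $\partial_t\bar\theta+\frac13\bar\theta^2=3\ddot a/a$, eq.~(\ref{nh}) gives
\[
 \tfrac13h_s^2+n^a\nabla_ah_s\ge\beta+3\ddot a/a-C(\mu+\beta\epsilon).
\]
The region $L$ has thickness $O(\mu)$ in $t$. Integrating the error term over $L$, and replacing $dV$ by $d\bar V$, therefore costs $C(\mu^2+\mu\beta\delta)$. Replacing $L$ by $\bar L$ costs $C\mu^2$, by the second estimate in eq.~(\ref{location}). Thus
\begin{equation}
 \int_L\Big(\tfrac13h_s^2+n^a\nabla_ah_s-\lambda\Big)dV\ge\int_{\bar L}\Big(\beta+3\frac{\ddot a}{a}-\lambda\Big)d\bar V-C\mu^2 .
 \label{left}
\end{equation}
We insert eqs.~(\ref{right}) and (\ref{left}) into eq.~(\ref{lens}), and note that $\bar L$ has thickness $\mu w(t_0,x)+O(\mu^2)$. The result is
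\begin{equation}
 \int_L(r+\lambda)\,dV\le\mu\int_B\Big[w\Big(\lambda-3\frac{\ddot a}{a}\Big)a^3\Big]_{t=t_0}d^3x+C\mu^2 .
 \label{mass}
\end{equation}

\paragraph{Integration over $t_0$.}
By eq.~(\ref{location}), $L$ contains the set
\[
 t_0+C\mu^2<t<t_0+\mu w(t_0,x)-C\mu^2 .
\]
Since $r+\lambda\ge0$, eq.~(\ref{mass}) remains true with $L$ replaced by this set. Since $w$ is Lipschitz, a given point $(t,x)$ belongs to this set for a range of $t_0$ of length at least $\mu\,(w(t,x)-C\mu)_+$, where the subscript denotes the positive part. Integrating over $t_0$ and dividing by $\mu$, we obtain
\begin{equation}
 \int(w-C\mu)_+\,(r+\lambda)\,dV\le\int w\Big(\lambda-3\frac{\ddot a}{a}\Big)d\bar V+C\mu .
 \label{almost}
\end{equation}
The same inequality holds for a second window, supported in the same open region and equal to one on the support of $w$. It shows that the integral of $r+\lambda$ over the support of $w$ is at most $C$. We may therefore replace $(w-C\mu)_+$ by $w$ in eq.~(\ref{almost}). Finally, the terms containing $\lambda$ cancel up to $O(\delta)$, by eq.~(\ref{dV}). This proves Theorem~\ref{thm:local}. \qed

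\section{Cosmic Acceleration in a Closed Universe}

Theorem~\ref{thm:local} does not by itself give a useful numerical bound, since its exponent is small and we have not evaluated $C$. When space is compact, for example a torus of any size, an explicit bound can be obtained under a much weaker assumption on the metric.

Consider a spacetime $[t_1,t_3]\times B$ as in section 3, with $B$ compact and without boundary. Fix a volume element $dx$ on $B$ of total volume one. Relative to $dx$, define the three densities
\begin{equation}
 v_1=\sqrt{\det g_{ij}}\,,\qquad v_2=\sqrt{-\det g}\,,\qquad v_3=v_2/\sqrt{-g_{tt}}\,.
\end{equation}
They measure, respectively, the volume of the slices $S_t$, the spacetime volume, and the volume in the rest frame of the observers at fixed $x$. Given a candidate scale factor $a(t)$, let
\begin{equation}
 \sigma(x)=\max_{t,\,i}\Big|\frac{v_i(t,x)}{a^3(t)}-1\Big| ,\qquad \Delta=\int_B\sigma\,dx .
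\end{equation}
If eq.~(\ref{sandwich}) holds for a FLRW background with spatial volume element $a^3dx$, then $\Delta\le\int_B(e^{4\epsilon}-1)dx$. However, small $\Delta$ does not require a small metric perturbation, and $\sigma$ may be arbitrarily large on small sets. Even horizons are allowed, provided that the slices avoid the singularities and $\partial_t$ is timelike. Write $a_i=a(t_i)$ and $\bar W_{ij}=\int_{t_i}^{t_j}a^3dt$.

\begin{theorem}\label{thm:closed}
Let $a(t)>0$ be smooth, with $H=\dot a/a$ non-negative and non-increasing. If $r\ge0$ and $\Delta<1$, then for every $t_2\in(t_1,t_3)$,
\begin{equation}
 \frac{\bar W_{23}\,a_1^4+\bar W_{12}\,a_3^4}{\bar W_{13}}
 \le\frac{\big[a_2^3+\Delta\,(2a_3^3-a_2^3)\big]^{4/3}}{(1-\Delta)^{10/3}} .
 \label{closed}
\end{equation}
\end{theorem}

To interpret this, note that the derivative of $a^4$ with respect to the four-volume $\int a^3dt$ is $4\dot a$. Thus $\ddot a\le0$ says precisely that $a^4$ is a concave function of four-volume, and eq.~(\ref{closed}) with $\Delta=0$ is the chord inequality for that function. The proof is a Lorentzian counterpart of the concavity of the Riemannian isoperimetric profile \cite{BP}; for related Lorentzian inequalities, see \cite{TG,GS,CM2}.

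\begin{proof}
Let $A(t)=A(S_t)$. Let $W(t)$ be the four-volume from $S_{t_2}$ to $S_t$, counted with sign, and put $\theta_0=3H(t_2)$. Choose $t_1<t_1'<t_2<t_3'<t_3$. Let $h(t)$ be smooth and non-decreasing, equal to $\theta_0$ on $[t_1',t_3']$, and so steep outside this interval that $S_{t_1}$ and $S_{t_3}$ satisfy the conditions of (E1). We obtain a slice $\Sigma$, given by $t=f(x)$, with $\theta=h$. Write $A_\Sigma=A(\Sigma)$ and $W_\Sigma=\int_{S_{t_2}}^\Sigma dV$.

Apply Lemma~\ref{lem:geo} with $\Sigma'=S_t$, where $t\in[t_1',t_3']$. If $T(y)>0$, then $y$ is earlier than $t_3'$, so $\theta(y)\le\theta_0$. Similarly, $\theta(y)\ge\theta_0$ if $T(y)<0$. By eq.~(\ref{ray}), $J^{1/3}$ is concave in $\tau$. Between $0$ and $T$, its derivative is therefore at most $\theta_0/3$ in the first case and at least $\theta_0/3$ in the second. Since $\partial_\tau J^{4/3}=4J\,\partial_\tau J^{1/3}$, in both cases
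\[
 J(T)^{4/3}\le1+\tfrac43\theta_0\int_0^TJ\,d\tau .
\]
H\"older's inequality and eq.~(\ref{geo}) now give
\begin{equation}
 A(t)^{4/3}\le A_\Sigma^{1/3}\Big[A_\Sigma+\tfrac43\theta_0\big(W(t)-W_\Sigma\big)\Big].
 \label{tangent}
\end{equation}

We next eliminate $\Sigma$. The metric induced on any graph is at most $g_{ij}-g_{ti}g_{tj}/g_{tt}$, whose volume density is $v_3$. Hence
\[
 A_\Sigma-\theta_0W_\Sigma\le\int_B\Big[(1+\sigma)\,a^3(f)-\theta_0\int_{t_2}^fv_2\,dt\Big]dx .
\]
Since $H$ is non-increasing, $\theta_0\int_{t_2}^fa^3dt\ge a^3(f)-a_2^3$ for either sign of $f-t_2$. If $f\ge t_2$, we use $v_2\ge(1-\sigma)_+a^3$ and find that the integrand is at most $a_2^3+\sigma\,(2a^3(f)-a_2^3)$. If $f<t_2$, we use $v_2\le(1+\sigma)a^3$ and find that it is at most $(1+\sigma)a_2^3$. Since $a$ is non-decreasing,
\[
 A_\Sigma-\theta_0W_\Sigma\le E\equiv a_2^3+\Delta\,(2a_3^3-a_2^3).
\]
By Young's inequality, $\frac43A_\Sigma^{1/3}E-\frac13A_\Sigma^{4/3}\le E^{4/3}$. Equation~(\ref{tangent}) therefore implies
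\begin{equation}
 A(t)^{4/3}\le E^{4/3}+\tfrac43\theta_0A_\Sigma^{1/3}\,W(t).
\end{equation}
Take the convex combination of this inequality at $t_1'$ and $t_3'$ that cancels the last term. The result no longer refers to $\Sigma$, so we may let $t_1'\to t_1$ and $t_3'\to t_3$. With $W_{ij}=W(t_j)-W(t_i)$, we obtain
\[
 \frac{W_{23}\,A(t_1)^{4/3}+W_{12}\,A(t_3)^{4/3}}{W_{13}}\le E^{4/3}.
\]
Finally, $A(t)\ge(1-\Delta)a^3(t)$ and $|W_{ij}/\bar W_{ij}-1|\le\Delta$. Together with $(1+\Delta)^{-1}\ge1-\Delta$, these give eq.~(\ref{closed}).
\end{proof}

The error in eq.~(\ref{closed}) is of first order in $\Delta$, and this order cannot be improved. The FLRW metric on a flat torus with scale factor $t$ has $r=0$. If we compare it with $a=t+\eta t^2$ for small $\eta>0$, then $\Delta=O(\eta)$, while the left side of eq.~(\ref{closed}) exceeds $a_2^4$ by an amount of order $\eta$.

As a concrete application, take the flat $\Lambda$CDM expansion history with $\Omega_m=0.3$, and let $t_1,t_2,t_3$ correspond to redshifts $1$, $1/4$ and $0$. Then $(a/a_3)^3=\frac37\sinh^2y$, with $y$ proportional to $t$. The four-volume is proportional to $\sinh y\cosh y-y$, which takes the values $0.0970$, $0.6736$ and $1.5789$ at the three times. The left side of eq.~(\ref{closed}) is thus $1.043\,a_2^4$. For $\Delta\le5.5\times10^{-3}$ the right side is less than $1.041\,a_2^4$. A closed universe obeying the strong energy condition can therefore follow this expansion history only if
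\begin{equation}
 \Delta>5.5\times10^{-3}.
 \label{number}
\end{equation}
Potentials of the size $|\Psi|\sim10^{-5}$ quoted in \cite{IW} fall short of this by two orders of magnitude, whatever their gradients.

Theorem~\ref{thm:closed} also constrains the averaging approach \cite{Buchert00}, in which one chooses a slicing and defines $a^3(t)=A(t)$. Let $N$ be the lapse of the slicing. Choose a smooth shift vector $N^i$ satisfying
\begin{equation}
 {\rm div}_{S_t}\vec N=\langle N\theta\rangle-N\theta ,
 \label{shift}
\end{equation}
where the brackets now denote the volume average over $S_t$. This is always possible, since the right side has zero mean. All comoving volume elements then grow at the same rate, so $v_1=a^3$ for a suitable $dx$. If the speed $v=|\vec N|/N$ is less than one, then $\partial_t$ is timelike, $v_2=Na^3$, and $v_3=a^3/\sqrt{1-v^2}$.

For irrotational dust in synchronous slicing, $N=1$, so $v\le0.1$ would imply $\Delta<5.1\times10^{-3}$. By eq.~(\ref{number}), the averaged scale factor can therefore follow $\Lambda$CDM only if {\it every} solution of eq.~(\ref{shift}) exceeds one tenth of the speed of light somewhere. In Newtonian cosmology, minus the peculiar velocity is such a solution. We thus obtain a one-sided relativistic counterpart of the theorem of Buchert and Ehlers \cite{BE} that Newtonian back-reaction vanishes on a torus. It requires no assumption that the spatial geometry is nearly homogeneous.

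\section{Summary}

We have shown that the conclusion of Ishibashi and Wald requires neither a Newtonian form for the metric nor any bound on its derivatives. Suppose that the perturbation is bounded and small on average, and that the timelike Ricci curvature is bounded below. Then the background decelerates at least as fast as the mean mass density requires, up to an error that is uniform over all such metrics. For closed universes obeying the strong energy condition, we obtained an explicit bound that depends only on volume elements and that also constrains volume-averaged scale factors.

These results have limitations. We do not expect the exponent $1/6$ in Theorem~\ref{thm:local} to be optimal, and that theorem does not cover black hole singularities. Our energy condition neither implies nor follows from the weak energy condition used in \cite{GW}. Where the hypotheses of \cite{GW} hold, that work gives information on the full effective stress-energy tensor, whereas we bound only the acceleration, and $r$ omits the kinetic energy of bulk motion. Finally, our theorems concern the expansion itself. They do not bound the effects of local gradients on the redshifts and distances measured by an individual observer.

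\appendix
\section*{Appendix}

We construct here the example described at the end of section 2. It is a smooth version of the Einstein-Straus model \cite{ES}. That bound systems affect the expansion only through their total mass is a familiar idea; see \cite{BNSZ} for a perturbative treatment. We set $G=1$ and $\Lambda=0$, and take the flat dust background $a=t^{2/3}$, $\bar\rho=1/(6\pi t^2)$, with $1<t<2$ and $\Omega$ bounded.

Choose smooth functions $F(\chi)>0$ and $0\le b(\chi)\le\frac12$ on $\chi\ge\frac14$, with $F'\ge0$, $b'\le0$ and $F'-b'>0$. Let $F$ be constant for $\chi\le\frac12$, and let $F=\chi^3$ and $b=0$ for $\chi\ge1$. For small $\ell>0$, the marginally bound Lema\^itre-Tolman dust solution with areal radius and mass function
\[
 R=\ell F^{1/3}(t-b)^{2/3},\qquad M=\tfrac29\ell^3F
\]
has $\partial_\chi R>0$ and a smooth density $\rho=\partial_RM/(4\pi R^2)\ge0$. Introduce Cartesian coordinates $\vec x$ with $R=a|x|$. The metric is then
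\begin{equation}
 ds^2=-dt^2+\big|a\,d\vec x-(V-HR)\,\hat x\,dt\big|^2 ,\qquad V=\sqrt{2M/R}\,.
 \label{PG}
\end{equation}
It equals the background for $|x|\ge\ell$. For $\chi<\frac12$ it is the Schwarzschild metric with a mass $M_*\propto\ell^3$, and we continue this vacuum region inward.

At the center we place a smooth static fluid star with $\rho,P\ge0$. Such a star is obtained by choosing a small, smooth, compactly supported radial density and integrating the equation of hydrostatic equilibrium inward from $P=0$. We fix one model and rescale it to have mass $M_*$, so that its radius $R_*>2M_*$ is proportional to $\ell^3$. In the vacuum region, $t$ differs from the static Killing time by a function of $R$. We multiply the derivative of this function by a cutoff that equals one for $R\ge3R_*$ and zero for $R\le2R_*$. This extends $t$ through the star, with spacelike level sets.

For $R\le3R_*$, the metric components in the coordinates $(t,a\vec x)$ are fixed functions of $a\vec x/M_*$, and the time direction is timelike. Passing to the coordinates $(t,\vec x)$ adds a velocity $HR=O(\ell^3)$. Hence eq.~(\ref{sandwich}) holds in this region with a bound independent of $\ell$. For $R\ge3R_*$ and $|x|\le\ell$, we have $V^2\le\frac13$ and $|V-HR|\le C(\ell^3/|x|)^{1/2}$. By eq.~(\ref{PG}), we may therefore take
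\[
 \epsilon(x)=C\min\big\{1,(\ell^3/|x|)^{1/2}\big\}\quad\hbox{for }|x|\le\ell ,
\]
and $\epsilon=0$ outside. We repeat the construction at each site of a cubic lattice of spacing $3\ell$. The result is a smooth solution of Einstein's equation with $r=4\pi(\rho+3P)\ge0$, with $m$ independent of $\ell$, and with $\delta=O(\ell)$.

By Tolman's formula \cite{Tolman}, the integral of $(\rho+3P)\sqrt{-\det g}\,d^3x$ over a star equals $M_*$. The dust within $|x|\le\ell$ contributes $\frac29\ell^3-M_*$. The total is the background mass of that ball. Hence, as $\ell\to0$,
\[
 r\,dV\to4\pi\bar\rho\,d\bar V=-3\,\frac{\ddot a}{a}\,d\bar V
\]
weakly, and eq.~(\ref{main}) becomes an equality in the limit.

On the other hand, the pressure supplies a fixed fraction of $M_*$. Thus $P\,dV\to\langle P\rangle\,d\bar V$, where $\langle P\rangle$ is a positive constant multiple of $\bar\rho$. The trace of the stress-energy tensor is $T=-(\rho+3P)+6P$, so $T\,dV$ tends to $(-\bar\rho+6\langle P\rangle)\,d\bar V$. The background Einstein tensor requires a source with trace $-\bar\rho$. The difference is the trace of the effective stress-energy tensor, and it equals $-6\langle P\rangle\ne0$.

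\end{document}
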